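\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dif}{\overline{\nabla}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\pcap}{Cap}
\DeclareMathOperator{\ecap}{cap}
\DeclareMathOperator{\dist}{dist}
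\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Critical SQG with measurable kernels and measure data]{Well-posedness of the critical SQG equation with measurable kernels and measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the critical surface quasi-geostrophic equation is globally well posed when the dissipation has a merely measurable kernel, the force is a measure in a capacitary Kato class, and the initial datum lies in $L^2\cap C_0$. No smallness is assumed, and uniqueness holds among all weak solutions of finite energy. The a priori bound comes from a potential estimate for nonlocal drift-diffusion equations whose constant does not depend on the divergence free drift. For stationary sources we show that this estimate is optimal: the largest value that incompressible stirring can produce is comparable to an isocapacitary integral of the source.
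\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper develops a well-posedness theory for critical active scalar equations with rough dissipation and singular forces. The main example is the surface quasi-geostrophic (SQG) equation \cite{CMT}. When the dissipation is $(-\Delta)^{1/2}$, global regularity was proved in \cite{KNV,CV}; see \cite{KN,CoVi} for other proofs and \cite{CTV} for the forced equation. Nguyen, Nowak, Sire and Weidner \cite{NNSW}, following \cite{NST}, studied the underlying linear equation with a measurable kernel and a measure on the right-hand side. They obtained H\"older and Riesz potential estimates for a \emph{given} drift in $L^\infty$ or $\BMO$.

Two difficulties separate these estimates from the nonlinear problem. First, their constants depend on the size of the drift, which for SQG is the size of the solution. They therefore give no a priori bound. Second, with a measurable kernel the gradient of the solution is not under control, so the usual uniqueness argument is not available. We resolve both difficulties.

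Let $d\ge2$ and $s\in(0,1)$. The linear equation is
\begin{equation}\label{eq:lin}
\partial_t u+(b,\nabla u)+\cL_t u=\mu,\qquad \dive b=0,
\end{equation}
where
\[
\cL_t u(x)=\mathrm{P.V.}\int_{\R^d}(u(x)-u(y))K_t(x,y)\dd y .
\]
The kernel is measurable in $(t,x,y)$, and for some $\Lambda\ge1$
\begin{equation}\label{eq:K}
K_t(x,y)=K_t(y,x),\qquad \Lambda^{-1}\le|x-y|^{d+2s}K_t(x,y)\le\Lambda .
\end{equation}
We write $\dif f(x,y)=f(x)-f(y)$ and
\begin{gather*}
\cE_t(f,g)=\frac12\iint \dif f\,\dif g\,K_t\dd y\dd x,\qquad
\Gamma f(x)=\frac12\int\frac{|\dif f(x,y)|^2}{|x-y|^{d+2s}}\dd y,\\
[f]^2=\int\Gamma f\dd x,\qquad
\|v\|_{V(I)}^2=\esssup_{t\in I}\|v(t)\|_{2}^2+\int_I[v(t)]^2\dd t .
\end{gather*}
Thus $[f]$ is a multiple of the $\dot H^s$ norm, and $V(I)$ is the energy space on the time interval $I$.

The force will be measured by the following quantity.

\begin{definition}[Capacitary potential]
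For $F\subset\R^{d+1}$, let $\pcap F$ be the infimum of $\|v\|_{V(\R)}^2$ over all $v$ such that $v\ge1$ a.e.\ on an open set containing $F$. For a signed Radon measure $\mu$ on $\R^{d+1}$, set
\begin{gather*}
m_\mu(t,r)=\sup\big\{|\mu|(F):\ F\subset[t-r^{2s},t]\times\R^d\text{ compact},\ \pcap F\le r^d\big\},\\
\cC^R[\mu](t)=\int_0^R\frac{m_\mu(t,r)}{r^d}\,\frac{\mathrm{d}r}{r}.
\end{gather*}
A finite measure $\mu$ belongs to the \emph{capacitary Kato class} if
\begin{equation}\label{eq:Kato}
\lim_{R\to0}\ \sup_{t\in\R}\ \cC^R[\mu](t)=0 .
\end{equation}
\end{definition}

A parabolic cylinder of radius $r$ has capacity comparable to $r^d$. Hence $\cC^R[\mu]$ is the parabolic Riesz potential of \cite{NNSW}, with each cylinder replaced by the worst set of the same duration and capacity.

\subsection*{Main result for critical active scalars}

Let $s=1/2$. We consider
\begin{equation}\label{eq:SQG}
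\begin{cases}
\displaystyle\partial_t\theta+(\cT\theta,\nabla\theta)+\mathrm{P.V.}\!\int\Phi(\dif\theta)K_t\dd y=\mu&\text{in }(0,T)\times\R^d,\\
\theta(0)=\theta_0 .
\end{cases}
\end{equation}
Here $\cT$ is a Fourier multiplier which maps real functions to real divergence free vector fields, and whose symbol is homogeneous of degree zero and smooth away from the origin. The function $\Phi$ is odd and Lipschitz, with $\Lambda^{-1}\le\Phi'\le\Lambda$ a.e. For $\Phi(a)=a$ the dissipation is $\cL_t$. The SQG equation corresponds to $d=2$ and $\cT=\nabla^\perp(-\Delta)^{-1/2}$. The incompressible porous medium equation in any dimension is another example.

\begin{definition}[Weak solutions]
A \emph{weak solution} of \eqref{eq:SQG} is a function $\theta\in V(0,T)$ such that, for all $\varphi\in C_c^\infty([0,T)\times\R^d)$,
\[
-\iint\theta\big(\partial_t\varphi+(\cT\theta,\nabla\varphi)\big)
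+\frac12\iiint\Phi(\dif\theta)\,\dif\varphi\,K_t
=\int\theta_0\varphi(0)+\int\varphi\dd\mu .
\]
Weak solutions of \eqref{eq:lin} are defined in the same way.
\end{definition}

Neither boundedness nor an energy inequality is part of this definition. Let $C_0$ be the space of continuous functions on $\R^d$ that vanish at infinity.

\begin{theorem}[Global well-posedness]\label{thm:main}
Let $s=1/2$, $T>0$ and $\theta_0\in L^2\cap C_0$. Let $\mu$ be a finite signed measure on $(0,T)\times\R^d$ satisfying \eqref{eq:Kato}. Then \eqref{eq:SQG} has exactly one weak solution. It is uniformly continuous on $[0,T]\times\R^d$, and for every $R>0$
\begin{equation}\label{eq:mainbound}
\|\theta\|_\infty\le\|\theta_0\|_\infty+c\sup_t\cC^R[\mu](t)+cR^{-d}|\mu|(\R^{d+1}),
\end{equation}
where $c=c(d,\Lambda)$. Two solutions with data $\theta_0^1,\theta_0^2\in L^2\cap C_0$ and the same force satisfy
\begin{equation}\label{eq:stab}
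\|\theta^1-\theta^2\|_{V(0,T)}\le C\|\theta_0^1-\theta_0^2\|_2 .
\end{equation}
The constant $C$ depends only on $d,\Lambda,\cT,T,\mu$, and on the $L^2$ norms, the $L^\infty$ norms and the moduli of continuity of $\theta_0^1$ and $\theta_0^2$.
\end{theorem}

Both the space $C_0$ and condition \eqref{eq:Kato} are critical for the scaling $\theta(\lambda t,\lambda x)$.

For the dissipation $(-\Delta)^{1/2}$, weak solutions go back to \cite{Res}. Well-posedness for critical data in $\dot B^0_{\infty,1}$ and in $H^1$ was proved in \cite{AH} and \cite{DD}. We refer to \cite{AB} for bounded data with symmetries, and to \cite{Gen} for uniqueness of Leray solutions with generic $L^2$ data. These works use the smoothness of the kernel. For measurable kernels, H\"older estimates are known \cite{CCV,NST,NNSW}, but to our knowledge the uniqueness statement is new even for $\Phi(a)=a$, $\mu=0$ and smooth $\theta_0$.

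The key to uniqueness is a Hardy inequality, Proposition \ref{prop:Hardy}. It says that on short time intervals the dissipation density $\Gamma\theta$ is a small potential, relative to the energy norm and the material derivative. This replaces the missing bound on $\nabla\theta$.

\subsection*{Main results for arbitrary drifts}

We now return to \eqref{eq:lin} and allow any $s\in(0,1)$. A drift is called \emph{regular} if it is divergence free and belongs to $L^\infty(\R;W^{1,\infty}(\R^d))$. This assumption is only qualitative. It provides a heat kernel $p(t,x;\tau,y)$, and the solution generated by $\mu$ is
\begin{equation}\label{eq:Duh}
u(t,x)=\int_{\{\tau<t\}}p(t,x;\tau,y)\dd\mu(\tau,y).
\end{equation}

\begin{theorem}[Drift-independent potential estimate]\label{thm:PE}
Let $s\in(0,1)$ and let $b$ be regular. For all $(t,x)$ and all $R>0$,
\[
\int_{\{\tau<t\}}p(t,x;\tau,y)\dd|\mu|(\tau,y)\le c\,\cC^R[\mu](t)+cR^{-d}|\mu|\big((-\infty,t)\times\R^d\big),
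\]
where $c$ depends only on $d,s,\Lambda$.
\end{theorem}

The proof is short. It combines the bound of Nash \cite{Nash} with the truncation estimate of Boccardo and Gallou\"et \cite{BoGa}. Bounds for elliptic equations through isocapacitary functions are due to Maz'ya \cite{Maz}, and drift-independent bounds for $L^p$ sources appear in \cite{BKNR}. For potential estimates that depend on the drift, see \cite{NNSW,XZ}.

Our next result shows that the passage from cylinders to arbitrary sets is forced. Let $\ecap$ denote the Riesz capacity associated with $(-\Delta)^s$. For a finite measure $\nu\ge0$ on $\R^d$, set
\[
m_\nu(\lambda)=\sup\{\nu(E):E\text{ compact},\ \ecap E\le\lambda\},\qquad
\mathcal J(\nu)=\int_0^\infty\frac{m_\nu(\lambda)}{\lambda}\,\frac{\mathrm{d}\lambda}{\lambda}.
\]

\begin{theorem}[Optimality]\label{thm:sharp}
Let $s\in(0,1)$ and $\cL_t=(-\Delta)^s$. Let $u_b$ be given by \eqref{eq:Duh} with $\mu=\one_{\{t>0\}}\mathrm{d}t\otimes\nu$. Then
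\[
c^{-1}\mathcal J(\nu)\le\sup_{b\text{ regular}}\ \sup_{t>0}\|u_b(t)\|_\infty\le c\,\mathcal J(\nu),
\]
where $c=c(d,s)$ and the value $+\infty$ is allowed. In the lower bound it suffices to use smooth, compactly supported drifts.
\end{theorem}

It was observed in \cite{BKNR,INRZ}, for the Laplacian in a bounded domain, that stirring can raise the temperature. Theorem \ref{thm:sharp} determines the size of this effect for the fractional Laplacian and every finite source.

\begin{remark}[Riesz potentials do not suffice]
Let $\nu$ spread the mass $j^{-1}2^{-j(d-2s)}$ uniformly over the ball $B_{2^{-j}}(4je_1)$, for each $j\ge1$. The Riesz potential of $\nu$ of order $2s$ is bounded, so the solution without drift is bounded. On the other hand $\mathcal J(\nu)\ge c\sum_j1/j=\infty$, so the solutions $u_b$ are not bounded uniformly in $b$.
\end{remark}

\subsection*{Admissible forces}

\begin{corollary}[Lorentz and Morrey data]\label{cor:ex}
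Let $s\in(0,1)$. A finite measure $\mu$ satisfies \eqref{eq:Kato} in each of the following cases.
\begin{itemize}
\item $\mu\in L^{\frac{d+2s}{2s},1}(\R^{d+1})$.
\item $\mu=\nu_t\dd t$, where $|\nu_t|(B_\rho(x))\le A\rho^a$ for all $t,x,\rho$, with fixed $A>0$ and $a\in(d-2s,d]$.
\end{itemize}
\end{corollary}

In particular, Theorem \ref{thm:main} applies to the SQG equation forced by a finite Frostman measure of dimension $a>1$ that moves in an arbitrary measurable way.

\begin{remark}[Limitations]
Theorem \ref{thm:main} makes no claim about discontinuous initial data or about the supercritical case $s<1/2$. Theorem \ref{thm:PE}, unlike the estimates of \cite{NNSW}, is global in space. We prove the matching lower bound only for stationary sources and the fractional Laplacian.
\end{remark}

\subsection*{Outline}

Section \ref{sec:PE} contains the proofs of Theorem \ref{thm:PE}, of Corollary \ref{cor:ex} and of the upper bound in Theorem \ref{thm:sharp}. The lower bound is proved in Section \ref{sec:sharp}, which is not used later. Section \ref{sec:Holder} gives a self-contained proof of the continuity estimates for $\BMO$ drifts. In Section \ref{sec:exist} we construct a solution of \eqref{eq:SQG} and show that every weak solution is continuous. The Hardy inequality and the proof of \eqref{eq:stab} are in Section \ref{sec:unique}.

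\section{Proof of the potential estimates}\label{sec:PE}

\subsection{The heat kernel}

Let $b$ be regular. Its flow maps $X_t$ preserve Lebesgue measure and are bi-Lipschitz, locally uniformly in $t$. The substitution $x=X_t(a)$ turns
\[
D=\partial_t+(b,\nabla\,\cdot\,)
\]
into $\partial_t$, and $K_t$ into $K_t(X_t(a),X_t(a'))$. On bounded time intervals the new kernel satisfies \eqref{eq:K} with a larger constant. Therefore the \emph{qualitative} theory of equations without drift applies, and we use the following standard facts.

For $f\in L^2$ there is a unique energy solution $S_{t,\tau}f$ of the homogeneous equation with datum $f$ at time $\tau$. Duhamel's formula and the chain rule for $D$ hold. The operators $S_{t,\tau}$ preserve positivity and are contractions on every $L^q$. Their adjoints solve the backward equation $-Dp+\cL_\tau p=0$ and have the same properties. By the H\"older estimates of \cite{CCV,FK}, $S_{t,\tau}$ has a kernel $p(t,x;\tau,y)$ which is continuous on $\{\tau<t\}$.

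No constant from this change of variables enters our estimates.

\begin{lemma}\label{lem:kernel}
Fix $t$. Let $p(\tau,y)=p(t,x;\tau,y)$ for some $x$, or let $p(\tau)=S_{t,\tau}^*\phi$ for a bounded probability density $\phi$. Then there is $c_0=c_0(d,s,\Lambda)$ such that, for $\tau<t$ and $k>0$,
\[
\int p(\tau,y)\dd y\le1,\qquad p(\tau,y)\le c_0(t-\tau)^{-\frac d{2s}},\qquad \|p\wedge k\|_{V(-\infty,t)}^2\le c_0k .
\]
\end{lemma}

\begin{proof}
The first bound is the contraction property. The energy identity does not contain $b$. Together with Nash's inequality $\|f\|_2^{2+4s/d}\le c[f]^2\|f\|_1^{4s/d}$, it shows that $S_{t,\tau}$ and $S^*_{t,\tau}$ map $L^1$ to $L^2$ with norm at most $c(t-\tau)^{-d/(4s)}$. Duality and composition give the second bound.

For the third, test the backward equation with $p\wedge k$. The primitive of $a\mapsto a\wedge k$ lies between $0$ and $ka$, so for $\tau_1<\tau_2<t$
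\[
\Lambda^{-1}\int_{\tau_1}^{\tau_2}[p\wedge k]^2\dd\tau\le\int_{\tau_1}^{\tau_2}\cE_\tau(p,p\wedge k)\dd\tau\le k .
\]
Moreover $\|p(\tau)\wedge k\|_2^2\le k\int p(\tau)\le k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PE}]
Let $k=c_0r^{-d}$. By Lemma \ref{lem:kernel}, the open set $\{p>k\}$ is contained in $(t-r^{2s},t)\times\R^d$. The function $(p\wedge k)/k$, extended by zero for $\tau\ge t$, shows that its capacity is at most $c_0/k=r^d$. Hence $|\mu|(\{p>k\})\le m_\mu(t,r)$. Now write
\[
\int p\dd|\mu|=\int_0^\infty|\mu|(\{p>k\})\dd k .
\]
The part $k>c_0R^{-d}$ is at most $dc_0\,\cC^R[\mu](t)$. The remaining part is at most $c_0R^{-d}|\mu|((-\infty,t)\times\R^d)$.
\end{proof}

\subsection{Bounds for the capacitary potential}

We recall that $\ecap$ is subadditive, and that $\ecap E$ is comparable to the infimum of $[v]^2$ over all $v\in H^s$ with $v\ge1$ near $E$.

\begin{lemma}\label{lem:slices}
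Let $\mu=\nu_t\dd t$. Suppose that $|\nu_t|(E)\le m(\ecap E)$ for all $t$ and all compact $E$, where $m$ is nondecreasing. Then $m_\mu(t,r)\le c\,r^{2s}m(r^{d-2s})$.
\end{lemma}

\begin{proof}
Let $F$ be admissible for $m_\mu(t,r)$, with time slices $F_\tau$. Choose $v\ge1$ near $F$ with $\|v\|_{V(\R)}^2\le2r^d$. Tile $\R^d$ by closed cubes $Q$ of capacity $r^{d-2s}/2$; their side is comparable to $r$. Let $\chi_Q$ be the translates of a cutoff function that equals one near $Q$. Since
\[
\sum_Q\chi_Q^2\le c,\qquad \sum_Q|\chi_Q(x)-\chi_Q(y)|^2\le c\min\{1,|x-y|^2/r^2\},
\]
we have for a.e.\ $\tau$
\[
\sum_Q\ecap(F_\tau\cap Q)\le c\sum_Q[\chi_Qv(\tau)]^2\le c[v(\tau)]^2+cr^{d-2s}.
\]
Collect the sets $F_\tau\cap Q$ greedily into groups whose capacities add up to at most $r^{d-2s}$. For all groups but one, the sum exceeds $r^{d-2s}/2$. Therefore
\[
|\nu_\tau|(F_\tau)\le c\big(1+r^{2s-d}[v(\tau)]^2\big)\,m(r^{d-2s}).
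\]
It remains to integrate over $[t-r^{2s},t]$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:sharp}]
Lemma \ref{lem:slices} with $m=m_\nu$ and the substitution $\lambda=r^{d-2s}$ give $\cC^R[\mu](t)\le c\mathcal J(\nu)$. Let $R\to\infty$ in Theorem \ref{thm:PE}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ex}]
The embedding $V(\R)\subset L^{2+4s/d}(\R^{d+1})$ gives $|F|\le c(\pcap F)^{1+2s/d}$. In the first case it follows that
\[
\cC^R[\mu](t)\le c\int_0^{cR^{d+2s}}\lambda^{\frac{2s}{d+2s}}\mu^{**}(\lambda)\,\frac{\mathrm{d}\lambda}{\lambda},
\]
where $\mu^{**}$ is the averaged decreasing rearrangement. The integral over $(0,\infty)$ is the Lorentz norm of $\mu$, so the right-hand side tends to zero with $R$.

In the second case, let $E$ be compact and $n=|\nu_t|(E)$. The Riesz potential of the restriction of $|\nu_t|$ to $E$ is bounded by
\[
c\int_0^\infty\min\{n,A\rho^a\}\rho^{2s-d}\,\frac{\mathrm{d}\rho}{\rho}=c\,n\,(A/n)^{\frac{d-2s}{a}} .
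\]
The mass of a measure on $E$ is at most $\ecap E$ times the supremum of its potential. Hence $n\le cA(\ecap E)^{a/(d-2s)}$, and Lemma \ref{lem:slices} gives $\cC^R[\mu](t)\le cAR^{a+2s-d}$.
\end{proof}

\section{Optimality of the potential estimate}\label{sec:sharp}

In this section we prove the lower bound in Theorem \ref{thm:sharp}. The drift alternates between two regimes. While it vanishes, the fluid absorbs heat from $\nu$. It then acts very quickly and rearranges the temperature into a multiple of a fixed profile $w$. We choose $w$ so that each of its superlevel sets receives more heat than it loses.

Let $P_t=e^{-t(-\Delta)^s}$. Its kernel is bounded by $ct|x-y|^{-d-2s}$.

\subsection{Rearrangement by fast flows}

Consider the zero function together with all functions $u_b(t)$, where $t>0$ and $b\in C_c^\infty((0,t)\times\R^d)$ is divergence free. We may assume that they are bounded by a constant $M<\infty$, and we have to show that $\mathcal J(\nu)\le cM$. Let $\cX$ be their weak-$*$ closure in $L^\infty(\R^d)$. Switching off the drift for a time $\tau$ shows that
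\begin{equation}\label{eq:wait}
g\in\cX\quad\Longrightarrow\quad P_\tau g+\int_0^\tau P_\sigma\nu\dd\sigma\in\cX .
\end{equation}

We use two known results on a cube $Q\subset\R^d$, $d\ge2$.
\begin{itemize}
\item Every measure preserving map of $Q$ is an $L^2$ limit of time-one maps of smooth divergence free fields with compact support in the interior of $(0,1)\times Q$; see \cite{BrGa}.
\item Let $g,g'\in L^\infty(Q)$ satisfy $\int_Qg'=\int_Qg$ and $\int_Q(g'-k)_+\le\int_Q(g-k)_+$ for all $k\in\R$. Then $g'$ is a weak limit of rearrangements of $g$; see \cite{Ryff,ATL}.
\end{itemize}

\begin{lemma}\label{lem:rearr}
Let $g\in\cX$, and let $f\ge0$ be bounded with bounded support. If $\int_{\{f>k\}}g\ge\int_{\{f>k\}}f$ for all $k\ge0$, then some $g'\in\cX$ satisfies $g'\ge f$.
\end{lemma}

\begin{proof}
Let $\Psi$ be the time-one map of a divergence free field $a\in C_c^\infty((0,1)\times\R^d)$. Continue a given drift on $(t,t+h)$ by $h^{-1}a((\cdot-t)/h,\cdot)$. Testing the equation with a smooth function transported by this flow gives
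\[
\int u(t+h)\varphi=\int u(t)\,\varphi\circ\Psi+O(h),\qquad\varphi\in C_c^\infty(\R^d).
\]
Letting $h\to0$, we see that $\cX$ is invariant under $g\mapsto g\circ\Psi^{-1}$. The inverse of a time-one map is again a time-one map. Moreover, every rearrangement of $g$ on $Q$ is a uniform limit of compositions of $g$ with measure preserving maps. Hence, by the two results above, we may replace $g$ on $Q$ by any $g'$ as in the second one without leaving $\cX$.

Let $Q$ contain the support of $f$. For $k\ge0$,
\[
\int_Q(g-k)_+\ge\int_{\{f>k\}}(g-k)\ge\int_Q(f-k)_+ .
\]
In particular there is $k_0\ge0$ such that $g'=f\vee k_0$ has the same integral over $Q$ as $g$. For $k\ge k_0$ we have $(g'-k)_+=(f-k)_+$. For $k<k_0$ we have $\int_Q(g'-k)_+=\int_Q(g-k)$. So $g'$ is admissible. We set $g'=g\ge0$ outside $Q$.
\end{proof}

\subsection{Equilibrium potentials}

Let $A$ be bounded and open. We recall from \cite{Lan} that there is a measure $\nu_A$ on $\overline A$ of mass $\ecap A$ whose potential $e_A=\int_0^\infty P_t\nu_A\dd t$ is lower semicontinuous, is at most one, and equals one on $A$. It tends to zero at infinity and satisfies
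\begin{equation}\label{eq:equil}
[e_A]^2\le c\ecap A,\qquad\ecap\{e_A>\sigma\}\le\frac{\ecap A}{\sigma},\qquad\fint_{B_\rho(y)}e_A\le c\,e_A(y).
\end{equation}
The last inequality is inherited from the kernel $|x|^{2s-d}$.

\begin{lemma}\label{lem:loss}
Let $e=e_A$ and $v=(2e-1)_+$. For $\tau>0$ and $0<\sigma\le1/4$,
\begin{gather}
\int(v-P_\tau v)_+\le2\tau\ecap A,\label{eq:loss1}\\
\int_{\{e>1/2\}}\int_{\{e\le\sigma\}}\frac{\mathrm{d}y\dd x}{|x-y|^{d+2s}}\le c\,\sigma^{2s/d}\ecap A.\label{eq:loss2}
\end{gather}
\end{lemma}

\begin{proof}
We have $v=2e-2(e\wedge\frac12)$ and $P_\tau(e\wedge\frac12)\le e\wedge\frac12$. Hence
\[
v-P_\tau v\le2(e-P_\tau e)=2\int_0^\tau P_t\nu_A\dd t,
\]
which gives \eqref{eq:loss1}.

The set $Z_\sigma=\{e\le\sigma\}$ is closed. Let $e(x)>1/2$ and $\rho=\dist(x,Z_\sigma)$. Applying the last inequality in \eqref{eq:equil} at a nearest point of $Z_\sigma$, we get $\int_{B_\rho(x)}e\le c\sigma\rho^d$. Thus $|B_\rho(x)\setminus Z_{1/4}|\le\frac12|B_{\rho'}|$ with $\rho'=c'\sigma^{1/d}\rho$. If $\rho'\le\rho$, then $Z_{1/4}$ fills half of $B_{\rho'}(x)$, and so
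\[
\int_{Z_\sigma}\frac{\mathrm{d}y}{|x-y|^{d+2s}}\le c\rho^{-2s}\le c\,\sigma^{2s/d}\int_{Z_{1/4}}\frac{\mathrm{d}y}{|x-y|^{d+2s}} .
\]
If $\rho'>\rho$, then $\sigma$ is bounded below and the inequality between the two integrals is trivial. The last integral is at most $32\,\Gamma e(x)$. Integration in $x$ gives \eqref{eq:loss2}.
\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We have $\mathcal J(\nu)\le\sum_{j\in\mathbb Z}2^jm_\nu(2^{-j})$. Let $E_j$ be compact sets with $\ecap E_j\le2^{-j}$, all but finitely many of them empty, and put $a_j=2^j\nu(E_j)$. It suffices to prove $\sum_ja_j\le cM$, and we may assume that the sum is positive.

\textbf{Step 1: Selection of scales.} Let $\varepsilon=s/(2d)$. Call $j$ good if
\begin{equation}\label{eq:good}
a_i\le2^{\varepsilon|i-j|}a_j\qquad\text{for all }i .
\end{equation}
Given $i$, let $j$ maximize $2^{-\varepsilon|i-j|}a_j$. By the triangle inequality $j$ is good, and $a_i\le2^{-\varepsilon|i-j|}a_j$. So the good indices carry a fixed fraction of $\sum a_j$. Passing to a residue class modulo four, we find a finite set $J$ of good indices, whose differences are multiples of four, such that $\sum_ja_j\le c\sum_{j\in J}a_j$.

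\textbf{Step 2: The profile.} Choose bounded open sets $O_j\supset E_j$ with $\ecap O_j\le2^{1-j}$. Starting from the largest index in $J$, define
\[
A_j=O_j\cup\bigcup_{l\in J,\ l>j}\{e_l>2^{-(l-j)/2}\},\qquad e_j=e_{A_j}.
\]
By \eqref{eq:equil} and induction, $\ecap A_j\le2^{-j}\big(2+3\sum_{n\ge1}4^{-n}\big)=3\cdot2^{-j}$. Set
\[
v_j=(2e_j-1)_+,\qquad w=\sum_{j\in J}a_jv_j .
\]
For $l>j$ we have $\{v_l>0\}\subset A_j\subset\{v_j=1\}$. It follows that $\|w\|_\infty=\sum_{j\in J}a_j$. It also follows that each nonempty set $\Omega=\{w>k\}$ with $k\ge0$ has the form $\{v_j>\sigma\}$ for some $j\in J$ and $\sigma\in[0,1)$. In particular
\[
A_j\subset\Omega\subset\{e_j>1/2\}.
\]

\textbf{Step 3: Heat balance on $\Omega$.} For $i\ge j$, \eqref{eq:loss1} gives $\int_\Omega(v_i-P_\tau v_i)\le6\tau2^{-i}$. For $i<j$ we have $v_i\ge\one_{A_i}$, and the complement of $A_i$ is contained in $Z=\{e_j\le2^{-(j-i)/2}\}$. By \eqref{eq:loss2},
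\[
\int_\Omega(v_i-P_\tau v_i)\le\int_\Omega P_\tau\one_Z\le c\tau\,2^{-2\varepsilon(j-i)}2^{-j}.
\]
Multiplying by $a_i$, summing over $i\in J$ and using \eqref{eq:good}, we obtain
\begin{equation}\label{eq:out}
\int_\Omega(w-P_\tau w)\le c_1\tau\,2^{-j}a_j=c_1\tau\,\nu(E_j),\qquad c_1=c_1(d,s).
\end{equation}
Fix $\tau$ so small that $P_t\one_{A_j}\ge1/2$ on $E_j$ for all $t\le\tau$ and $j\in J$. Then
\begin{equation}\label{eq:in}
\int_\Omega\int_0^\tau P_t\nu\dd t\dd x\ge\frac\tau2\,\nu(E_j).
\end{equation}

\textbf{Step 4: Iteration.} Let $\lambda_0=1/(4c_1)$ and $\delta=\tau\min_{j\in J}\nu(E_j)/(4\|w\|_1)>0$. Suppose that $g\in\cX$ and $g\ge\lambda w$ with $0\le\lambda\le\lambda_0$. Let $g_1\in\cX$ be the function given by \eqref{eq:wait}. By \eqref{eq:out} and \eqref{eq:in},
\[
\int_\Omega g_1\ge\lambda\int_\Omega w+\frac\tau4\nu(E_j)\ge(\lambda+\delta)\int_\Omega w
\]
for every $\Omega$ as above. Lemma \ref{lem:rearr} yields $g'\in\cX$ with $g'\ge(\lambda+\delta)w$. Starting from $\lambda=0$, after finitely many steps we reach an element of $\cX$ above $\lambda_0w$. Hence $M\ge\lambda_0\sum_{j\in J}a_j$.
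\end{proof}

\section{H\"older estimates for BMO drifts}\label{sec:Holder}

From now on $s=1/2$. In this section $b$ is a regular drift. The following estimate is essentially known; see \cite{CV,NST,NNSW}. We give a short proof, since the bounds on the heat kernel obtained along the way are needed later. The argument works with the adjoint equation, as in \cite{KN}, and uses one long jump, as in \cite{BL}.

\begin{proposition}[H\"older estimate]\label{prop:Holder}
Suppose that $\|b(t)\|_{\BMO}\le N$ for a.e.\ $t$. There is $\alpha=\alpha(d,\Lambda,N)\in(0,1)$ such that, for $f\in L^2\cap L^\infty$,
\[
|S_{t,\tau}f(x)-S_{t,\tau}f(x')|\le4\|f\|_\infty\Big(\frac{|x-x'|}{t-\tau}\Big)^\alpha .
\]
\end{proposition}

\subsection{Concentration of the heat kernel}

\begin{lemma}\label{lem:tight}
Let $\kappa=1/(2d+2)$, let $h,\rho>0$, and let $z$ be a Lipschitz curve with $|x-z(t)|\le\rho/2$. Then
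\[
\int_{B_\rho(z(t-h))}p(t,x;t-h,y)\dd y\ge1-c\Big(\frac h\rho\Big)^\kappa-c\Big(\frac h\rho\Big)^{1/2}L,
\]
where $c=c(d,\Lambda)$ and
\[
L=\esssup_{t-h<\tau<t}\Big(\fint_{B_\rho(z(\tau))}|b(\tau,y)-\dot z(\tau)|^{2d}\dd y\Big)^{\frac1{2d}}.
\]
\end{lemma}

\begin{proof}
By scaling, let $\rho=1$. Take $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$, and put $G(\tau,y)=\chi(y-z(\tau))$. Let $\phi$ be a bounded probability density on $B_{1/2}(z(t))$ and $p(\tau)=S^*_{t,\tau}\phi$. Testing the backward equation with $G$ gives
\[
1-\int p(t-h)G(t-h)=\int_{t-h}^t\int p\,(b-\dot z,\nabla G)\dd y\dd\tau+\int_{t-h}^t\cE_\tau(p,G)\dd\tau .
\]
By Lemma \ref{lem:kernel}, $\|p(\tau)\|_{2d/(2d-1)}\le c(t-\tau)^{-1/2}$. So the first term on the right is at most $ch^{1/2}L$.

For the second term, write $p=\sum_{j\in\mathbb Z}p_j$ with $p_j=p\wedge2^{j+1}-p\wedge2^j$. By Lemma \ref{lem:kernel}, $\int[p_j]^2\dd\tau\le c2^j$. Also, $p_j$ vanishes outside $\{p>2^j\}$, and this set has space-time measure at most $c2^{-j(1+1/d)}$. The function $\Gamma\chi$ is bounded and integrable. Hence, by the Cauchy--Schwarz inequality,
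\begin{align*}
\int_{t-h}^t|\cE_\tau(p,G)|\dd\tau
&\le c\sum_j2^{j/2}\Big(\int_{t-h}^t\int_{\{p>2^j\}}\Gamma G\Big)^{1/2}\\
&\le c\sum_j\min\{2^jh,2^{-j/d}\}^{1/2}\le ch^\kappa .
\end{align*}
Finally let $\phi$ concentrate at $x$ and use the continuity of the heat kernel.
\end{proof}

Taking $z$ constant and $\rho\to\infty$, we see that $\int p(t,x;\tau,y)\dd y=1$.

\begin{proof}[Proof of Proposition \ref{prop:Holder}]
Fix $t$, $r>0$ and $x,x'$ with $|x-x'|\le r$. Let $z$ solve
\[
\dot z(\tau)=\fint_{B_r(z(\tau))}b(\tau,y)\dd y,\qquad z(t)=x .
\]
For $\rho\ge2r$ the John--Nirenberg inequality gives $L\le cN\log(\rho/r)$. By Lemma \ref{lem:tight},
\begin{equation}\label{eq:tail}
\int_{\{|y-z(t-h)|\ge\rho\}}p(t,x'';t-h,y)\dd y\le c(1+N)(r/\rho)^\kappa
\end{equation}
whenever $|x''-x|\le r$, $0<h\le r$ and $\rho\ge2r$. Put $p=p(t,x;t-r,\cdot)$ and $p'=p(t,x';t-r,\cdot)$.

\textbf{Step 1: The two kernels overlap.} We claim that $\int p\wedge p'\ge\eta$ for some $\eta=\eta(d,\Lambda,N)>0$. By scaling, let $r=1$. Fix $\rho\ge2$ so that the right-hand side of \eqref{eq:tail}, computed with $2\Lambda$ in place of $\Lambda$, is at most $1/2$. Set
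\[
B(\tau)=B_\rho(z(\tau)),\qquad a=(2\Lambda)^{-1}(2\rho)^{-d-1},\qquad\lambda=a|B_\rho|.
\]
The kernel $K'_\tau=K_\tau-a\one_{B(\tau)\times B(\tau)}$ satisfies \eqref{eq:K} with $2\Lambda$. Denote its operator and its evolution family by $\cL'$ and $S'$. If $0\le g\in L^2\cap L^\infty$, then $w(\tau)=S_{\tau,t-1}g$ satisfies
\[
Dw+\cL'_\tau w+\lambda w\ge a\one_{B(\tau)}\int_{B(\tau)}w .
\]
By \eqref{eq:tail}, $S'_{t,\tau}\one_{B(\tau)}\ge1/2$ on $\overline{B_1(x)}$ for $t-1\le\tau<t$. Duhamel's formula shows that on this ball
\[
w(t)\ge\frac a2e^{-\lambda}\int_{t-1}^t\int_{B(\tau)}w=\int gq,\qquad q=\frac a2e^{-\lambda}\int_{t-1}^tS^*_{\tau,t-1}\one_{B(\tau)}\dd\tau .
\]
Since $g$ is arbitrary, $p\wedge p'\ge q$. The claim follows with $\eta=\int q=\lambda e^{-\lambda}/2$.

\textbf{Step 2: Contraction.} Let $m=\int(p-p')_+\le1-\eta$, and let $\pi$ be the measure with density $m^{-1}(p-p')_+(y)\,(p'-p)_+(y')$, or $\pi=0$ if $m=0$. It has mass $m$ and marginals $(p-p')_+$ and $(p'-p)_+$. With $\beta=\kappa/2$, \eqref{eq:tail} gives $\int(1+|y-y'|/r)^\beta\dd\pi\le C_1(d,\Lambda,N)$. By H\"older's inequality, we can fix $\alpha\in(0,\beta)$ so small that
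\[
2^\alpha\int\Big(1+\frac{|y-y'|}r\Big)^\alpha\dd\pi\le2^\alpha(1-\eta)^{1-\alpha/\beta}C_1^{\alpha/\beta}=:\gamma<1 .
\]
Assume that the initial time is zero and put $v(t)=S_{t,0}f$. For $\varepsilon,T>0$ let
\[
H=\sup_{0<t\le T}\ \sup_{x,x'}\ \frac{t^\alpha|v(t,x)-v(t,x')|}{(|x-x'|+\varepsilon)^\alpha}<\infty .
\]
Take $r=|x-x'|+\varepsilon$. If $r\ge t/2$, the quotient is at most $4\|f\|_\infty$. If $r<t/2$, then
\[
|v(t,x)-v(t,x')|\le\int|v(t-r,y)-v(t-r,y')|\dd\pi\le\gamma H(r/t)^\alpha .
\]
Therefore $H\le4\|f\|_\infty$. Let $\varepsilon\to0$.
\end{proof}

\subsection{Continuity for the inhomogeneous problem}

Let $\mu$ be as in Theorem \ref{thm:main}. Its time marginal has no atoms. Indeed, $\pcap(\{t\}\times Q)\le|Q|$ for every closed cube $Q$. If $|\mu|(\{t\}\times\R^d)>0$, subdividing a cube of positive mass gives $m_\mu(t,r)\ge cr^d$ for $r\le1$, so that $\cC^R[\mu](t)=\infty$.

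Let $\mu_n$ be the convolution of $\mu$ with a space-time mollifier supported in $(0,1/n)\times B_{1/n}$. Then $\mu_n\in L^1\cap L^\infty$. Since $|\mu_n|$ is bounded by an average of translates of $|\mu|$, we have $\sup_t\cC^R[\mu_n](t)\le\sup_t\cC^R[\mu](t)$. Applying Theorem \ref{thm:PE} to the restriction of $\mu_n$ to a time strip, we find
\begin{equation}\label{eq:omega}
\int_{t-h}^tS_{t,\tau}|\mu_n(\tau)|\dd\tau\le\omega(h)
\end{equation}
for all $n$, $t$, $h$ and all regular drifts, where
\[
\omega(h)=c\inf_{R>0}\Big\{\sup_t\cC^R[\mu](t)+R^{-d}\sup_t|\mu|\big([t-h,t]\times\R^d\big)\Big\}.
\]
The function $\omega$ is bounded and nondecreasing, and $\omega(h)\to0$ as $h\to0$.

\begin{lemma}\label{lem:equi}
Let $\theta_0\in L^2\cap C_0$ and $u(t)=S_{t,0}\theta_0+\int_0^tS_{t,\tau}\mu_n(\tau)\dd\tau$ for $t\in[0,T]$.
\begin{itemize}
\item[(i)] For every regular drift,
\[
\|u\|_\infty\le M:=\|\theta_0\|_\infty+\omega(T),\qquad\|u\|_{V(0,T)}^2\le c\|\theta_0\|_2^2+cM|\mu|(\R^{d+1}).
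\]
\end{itemize}
Suppose in addition that $\|b(t)\|_2+\|b(t)\|_{\BMO}\le N$ for a.e.\ $t$.
\begin{itemize}
\item[(ii)] If $f$ is bounded and uniformly continuous, then $\|S_{t+h,t}f-f\|_\infty\to0$ as $h\to0$. The rate depends only on $d,\Lambda,N,\|f\|_\infty$ and the modulus of continuity of $f$.
\item[(iii)] The function $u$ has a modulus of continuity on $[0,T]\times\R^d$ that depends only on $d,\Lambda,N,M,\omega$ and the modulus of continuity of $\theta_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:omega} and the energy identity.

For (ii), apply Lemma \ref{lem:tight} with $z\equiv x$. Here $L\le cN(1+\rho^{-d/2})$. So for each fixed $\rho$, the mass of the heat kernel outside $B_\rho(x)$ tends to zero uniformly as $h\to0$.

For (iii), note that by \eqref{eq:omega}
\begin{equation}\label{eq:restart}
\|u(t)-S_{t,t-h}u(t-h)\|_\infty\le\omega(h),\qquad0<h\le t .
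\end{equation}
Let $\varepsilon>0$ and take $h$ small. For $t\le h$, (ii) and \eqref{eq:restart} show that $u(t)$ is within $\varepsilon$ of $\theta_0$. For $t\ge h$, Proposition \ref{prop:Holder} shows that $u(t)$ is within $\varepsilon$ of a function with $C^\alpha$ seminorm at most $4Mh^{-\alpha}$. This gives a uniform modulus of continuity in $x$. Continuity in $t$ then follows from \eqref{eq:restart} and (ii).
\end{proof}

\section{Existence and continuity of weak solutions}\label{sec:exist}

Fix an even mollifier $\zeta\in C_c^\infty(B_1)$ and write $f_\delta=\zeta_\delta*f$, with convolution in $x$ only. The operator $\cT$ is bounded on $L^2$ and on $\dot H^{\pm1/2}$, and $\|\cT f\|_{\BMO}\le c\|f\|_\infty$ for $f\in L^2\cap L^\infty$.

Put $\phi(a)=\Phi(a)/a$ for $a\ne0$ and $\phi(0)=1$. For any function $f$, the kernel $\phi(\dif f)K_t$ satisfies \eqref{eq:K} with $\Lambda^2$. We use the previous results with this constant. By \emph{the data} we mean the quantities on which $C$ may depend in Theorem \ref{thm:main}.

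\subsection{Existence}

\begin{proposition}\label{prop:exist}
Under the assumptions of Theorem \ref{thm:main}, a weak solution exists.
\end{proposition}

\begin{proof}
Set $\theta_n(t)=\theta_0$ for $t\le0$. On consecutive intervals of length $1/n$, let $\theta_n$ solve \eqref{eq:lin} with force $\mu_n$ and with drift and kernel
\[
b_n(t)=\big(\cT\theta_n(t-\tfrac1n)\big)_{1/n},\qquad K^n_t=\phi\big(\dif\theta_n(t-\tfrac1n)\big)K_t .
\]
By Lemma \ref{lem:equi}(i), $\theta_n$ is bounded in $L^\infty$ and in $V(0,T)$. Hence $b_n$ is bounded in $L^\infty(0,T;L^2\cap\BMO)$, and Lemma \ref{lem:equi}(iii) applies. Along a subsequence, $\theta_n\to\theta$ locally uniformly, with $\theta\in V(0,T)$, and $b_n\rightharpoonup\cT\theta$ in $L^2$. The functions $\phi(\dif\theta_n(t-\frac1n))\dif\theta_n(t)$ converge pointwise to $\Phi(\dif\theta)$. They are bounded in $L^2(K_t\dd x\dd y\dd t)$, so they also converge weakly in this space. We can therefore pass to the limit in the weak formulation.
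\end{proof}

\subsection{Energy identity}

The next lemma combines the commutator of Constantin, E and Titi \cite{CET} with renormalization in the sense of \cite{DL}.

\begin{lemma}\label{lem:energy}
Let $b\in V(0,T)$ be divergence free and $G\in L^2(0,T;H^{-1/2})$. Let $w\in V(0,T)$ be a weak solution of $\partial_tw+\dive(bw)+\cL_tw=G$ with datum $w_0\in L^2$. Then for a.e.\ $t$
\[
\frac12\|w(t)\|_2^2+\int_0^t\cE_\tau(w,w)\dd\tau=\frac12\|w_0\|_2^2+\int_0^t\langle G,w\rangle\dd\tau .
\]
\end{lemma}

\begin{proof}
The function $w_\delta$ belongs to $H^1(0,T;L^2)$ and solves
\[
\partial_tw_\delta+(b_\delta,\nabla w_\delta)=(G-\cL_tw)_\delta-R_\delta,
\]
where, because $\dive b=0$,
\[
R_\delta(x)=\int\big(\nabla\zeta_\delta(z),b(x-z)-b_\delta(x)\big)\,\big(w(x-z)-w(x)\big)\dd z .
\]
For $f\in H^{1/2}$ let $o_\delta(f)=\delta^{-1/2}\sup_{|z|\le2\delta}\|f(\cdot-z)-f\|_2$. By Plancherel's theorem, $o_\delta(f)\le c[f]$ and $o_\delta(f)\to0$ as $\delta\to0$. Since $\|R_\delta(t)\|_1\le c\,o_\delta(b(t))\,o_\delta(w(t))$, dominated convergence gives $R_\delta\to0$ in $L^1((0,T)\times\R^d)$.

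Let $\beta_k(a)=(-k)\vee a\wedge k$, and multiply the equation by $\beta_k(w_\delta)$. The transport term integrates to zero, and the contribution of $R_\delta$ vanishes as $\delta\to0$. Moreover $(\beta_k(w_\delta))_\delta\rightharpoonup\beta_k(w)$ in $L^2(0,T;H^{1/2})$. With $\Theta_k(a)=\int_0^a\beta_k$, we obtain for a.e.\ $t$
\[
\int\Theta_k(w(t))-\int\Theta_k(w_0)=\int_0^t\langle G-\cL_\tau w,\beta_k(w)\rangle\dd\tau .
\]
Let $k\to\infty$. Then $\Theta_k(a)\uparrow a^2/2$ and $\beta_k(w)\rightharpoonup w$ in $L^2(0,T;H^{1/2})$.
\end{proof}

\subsection{Continuity}

The drift of an arbitrary weak solution is not known in advance to lie in $\BMO$. This is the second place where it matters that Theorem \ref{thm:PE} does not depend on the drift.

\begin{proposition}\label{prop:cont}
Under the assumptions of Theorem \ref{thm:main}, let $\theta$ be any weak solution and $b=\cT\theta$. Let $u_n$ solve \eqref{eq:lin} with drift $b_{1/n}$, kernel $\phi(\dif\theta)K_t$, force $\mu_n$ and datum $\theta_0$. Then $|\theta|\le M$, and $u_n\to\theta$ locally uniformly. The drifts $b_{1/n}$ are bounded in $L^\infty(0,T;L^2\cap\BMO)$, and $u_n$ and $\theta$ have a common modulus of continuity on $[0,T]\times\R^d$. Both the bound and the modulus depend only on the data.
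\end{proposition}

\begin{proof}
The drifts $b_{1/n}$, extended by zero outside $(0,T)$, are regular and converge to $b$ in $L^2$. By Lemma \ref{lem:equi}(i), any weak limit point $u$ of $(u_n)$ satisfies the two bounds stated there. It is a weak solution of \eqref{eq:lin} with drift $b$, kernel $\phi(\dif\theta)K_t$, force $\mu$ and datum $\theta_0$. So is $\theta$. Lemma \ref{lem:energy}, applied to $u-\theta$, shows that $u=\theta$.

Thus $\theta$ obeys the bounds of Lemma \ref{lem:equi}(i). Consequently $b$ and $b_{1/n}$ are bounded in $L^\infty(0,T;L^2\cap\BMO)$ in terms of the data. The remaining claims follow from Lemma \ref{lem:equi}(iii) and the Arzel\`a--Ascoli theorem.
\end{proof}

\section{Uniqueness and stability}\label{sec:unique}

Let $\|\cdot\|_*$ be the norm dual to $[\,\cdot\,]$, that is, a multiple of the $\dot H^{-1/2}$ norm. We will often use
\begin{equation}\label{eq:prod}
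\|\dive F\|_*\le c[F],\qquad[fg]^2\le2\int|g|^2\,\Gamma f+2\|f\|_\infty^2[g]^2 .
\end{equation}
The difference $w$ of two solutions is driven by $\dive(\theta\,\cT w)$. In view of \eqref{eq:prod}, the quantity to control is $\iint|\cT w|^2\,\Gamma\theta$.

\subsection{A Hardy inequality}

As usual for Hardy inequalities, the proof tests the equation of a supersolution. Ours is built from $\theta^2$, and it is small because $\theta$ is continuous.

\begin{proposition}[Hardy inequality]\label{prop:Hardy}
Let $\theta$ and $b$ be as in Proposition \ref{prop:cont}, and $D=\partial_t+(b,\nabla\,\cdot\,)$. For every $\varepsilon>0$ there is $h>0$, depending only on $\varepsilon$ and the data, with the following property. If $I=[t_0,t_1]\subset[0,T]$ has length at most $h$, and $v\in H^1(I;H^k)$ for all $k$, then
\[
\int_I\int v^2\,\Gamma\theta\dd x\dd t\le\varepsilon\Big(\|v\|_{V(I)}^2+\int_I\|Dv\|_*^2\dd t\Big).
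\]
\end{proposition}

\begin{proof}
Let $u=u_n$ be as in Proposition \ref{prop:cont}. In this proof $D_n$, $\cL_t$, $\cE_t$ and $S$ refer to the equation of $u_n$. Let $\Gamma_t$ be defined like $\Gamma$, but with the kernel of that equation, so that $\Lambda^{-2}\Gamma\le\Gamma_t\le\Lambda^2\Gamma$. A direct computation gives
\begin{equation}\label{eq:cdc}
2\cE_t(f,f\varphi)-\cE_t(f^2,\varphi)=2\int\varphi\,\Gamma_tf .
\end{equation}
For $t\in I$ define
\[
P(t)=S_{t,t_0}\big(u(t_0)^2\big)-u(t)^2+2M\int_{t_0}^tS_{t,\tau}|\mu_n(\tau)|\dd\tau .
\]
By \eqref{eq:cdc} and $|u|\le M$,
\begin{equation}\label{eq:super}
(D_n+\cL_t)P=2\Gamma_tu+2\big(M|\mu_n|-u\mu_n\big)\ge2\Gamma_tu .
\end{equation}
By Proposition \ref{prop:cont}, Lemma \ref{lem:equi}(ii) and \eqref{eq:omega}, we can choose $h$, independently of $n$ and $t_0$, so that $|P|\le\varepsilon$ on $I\times\R^d$.

Let $f=2\varepsilon-P$, so that $\varepsilon\le f\le3\varepsilon$. We test \eqref{eq:super} with $fv^2$. The chain rule applies because $P$ is a polynomial in three bounded energy solutions with the same regular drift. Using \eqref{eq:cdc} again, we get
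\begin{align*}
2\varepsilon\int_I\int v^2\,\Gamma_tu+\int_I\int v^2\,\Gamma_tf
&\le\frac92\varepsilon^2\|v(t_0)\|_2^2+\int_I\int f^2v\,D_nv\\
&\quad-\frac12\int_I\cE_t(f^2,v^2).
\end{align*}
Put $Y(t)^2=\int v^2\,\Gamma f\dd x$, which is integrable over $I$ since $v$ is bounded. From $|\dif(f^2)|\le6\varepsilon|\dif f|$, \eqref{eq:prod} and the Cauchy--Schwarz inequality,
\[
\Big|\int f^2v\,D_nv\Big|\le c\big(\varepsilon Y+\varepsilon^2[v]\big)\|D_nv\|_*,\qquad|\cE_t(f^2,v^2)|\le c\,\varepsilon Y[v].
\]
By Young's inequality the terms containing $Y$ are absorbed on the left. Dividing by $\varepsilon$, we arrive at
\[
\int_I\int v^2\,\Gamma u_n\le c\,\varepsilon\Big(\|v\|_{V(I)}^2+\int_I\|D_nv\|_*^2\Big),\qquad c=c(d,\Lambda).
\]
Now $D_nv-Dv=(b_{1/n}-b,\nabla v)$ tends to zero in $L^2(I;L^{2d/(d+1)})$, and hence in $L^2(I;\dot H^{-1/2})$. On the left we use Fatou's lemma. Replacing $\varepsilon$ by $\varepsilon/c$ finishes the proof.
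\end{proof}

\subsection{A commutator estimate}

We will apply Proposition \ref{prop:Hardy} to $v=\cT_\delta w$, where $\cT_\delta f=\cT(f_\delta)$. This requires a bound for the material derivative of $v$.

\begin{lemma}\label{lem:comm}
Let $b\in L^2\cap\BMO$ be divergence free and $f\in H^{1/2}$. Then
\[
\big\|(b,\nabla)\cT_\delta f-\cT_\delta\dive(bf)\big\|_*\le c\|b\|_{\BMO}[f],
\]
with $c$ independent of $\delta$.
\end{lemma}

\begin{proof}
Let $\|b\|_{\BMO}=1$, and let $A$ be a component of $\cT_\delta$. Its symbol $a$ satisfies $|\partial^\gamma a(\xi)|\le c_\gamma|\xi|^{-|\gamma|}$ uniformly in $\delta$. The form $B(f,g)=\int(b,\nabla f)g$ is antisymmetric, and we have to prove that
\[
R(f,g):=B(Af,g)-B(f,A^*g)\quad\text{satisfies}\quad|R(f,g)|\le c[f][g].
\]
For fixed $\delta$, the form $R$ is continuous on $L^2\times L^2$. So it suffices to show, for the Littlewood--Paley pieces $f_j$ and $g_k$, that
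\begin{equation}\label{eq:LP}
|R(f_j,g_k)|\le c\,2^{\min\{j,k\}}\|f_j\|_2\|g_k\|_2 .
\end{equation}
Indeed, $2^{\min\{j,k\}}=2^{-|j-k|/2}2^{j/2}2^{k/2}$, and Schur's test then gives the claim. Recall that the pieces of $b$ satisfy $\|b_l\|_\infty\le c$.

If $|j-k|\ge4$, only boundedly many pieces $b_l$, with $l$ close to $\max\{j,k\}$, contribute to the two terms of $R$. By antisymmetry we may put the derivative on the factor of lower frequency. This gives \eqref{eq:LP}.

If $|j-k|\le3$, we may replace $b$ by $\tilde b=\sum_{l\le j+7}b_l$, which satisfies $\|\nabla\tilde b\|_\infty\le c2^j$. We may also cut off the symbol of $A$ smoothly outside an annulus $|\xi|\approx2^j$ containing the spectra of $f_j$ and $g_k$. The resulting convolution kernel $\psi$ satisfies $\int|z||\psi(z)|\dd z\le c2^{-j}$, and
\[
R(f_j,g_k)=\iint\psi(x-y)\big(\tilde b(x)-\tilde b(y),\nabla f_j(y)\big)g_k(x)\dd y\dd x .
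\]
Hence $|R(f_j,g_k)|\le c\|\nabla f_j\|_2\|g_k\|_2$, which is \eqref{eq:LP}.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Existence is Proposition \ref{prop:exist}. Uniform continuity and \eqref{eq:mainbound} follow from Proposition \ref{prop:cont} and the definition of $\omega$. It remains to prove \eqref{eq:stab} for any two weak solutions $\theta^1,\theta^2$, since this includes uniqueness. Below, $C$ depends only on the data, and in particular not on $\varepsilon$, $\delta$, $\rho$ or $I$.

Let $w=\theta^1-\theta^2$, $b^i=\cT\theta^i$ and $D^i=\partial_t+(b^i,\nabla\,\cdot\,)$. Let $\widetilde\cL_t$ be the operator with kernel
\[
\frac{\Phi(\dif\theta^1)-\Phi(\dif\theta^2)}{\dif w}\,K_t,
\]
where the quotient is taken to be one if $\dif w=0$. This kernel satisfies \eqref{eq:K} with $\Lambda^2$. For both choices $(i,j)=(1,2)$ and $(i,j)=(2,1)$ we have
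\begin{equation}\label{eq:w}
\partial_tw+\dive(b^iw)+\widetilde\cL_tw=-\dive(\theta^j\,\cT w).
\end{equation}
Let $\varepsilon\in(0,1)$, and let $I=[t_0,t_1]$, with $|I|\le1$, be so short that Proposition \ref{prop:Hardy} holds for both solutions.

\textbf{Step 1: The weighted estimate.} By \eqref{eq:w}, $v=\cT_\delta w$ belongs to $H^1(I;H^k)$ for all $k$. In particular $v$ is bounded, and
\[
X_i=\int_I\int|v|^2\,\Gamma\theta^i<\infty .
\]
Applying $\cT_\delta$ to \eqref{eq:w} gives
\begin{align*}
D^iv&=\big((b^i,\nabla)\cT_\delta w-\cT_\delta\dive(b^iw)\big)-\cT_\delta\widetilde\cL_tw\\
&\quad-\cT_\delta\dive\big(\theta^j(\cT w-v)\big)-\cT_\delta\dive(\theta^jv).
\end{align*}
We estimate the four terms in the norm $\|\cdot\|_*$. The first is at most $C[w]$ by Lemma \ref{lem:comm}, and so is the second by \eqref{eq:K}. The third is at most
\[
c\,\delta^{-1/2}\|\theta^j\|_\infty\|\cT w-v\|_2\le C[w].
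\]
The fourth is bounded by means of \eqref{eq:prod}. Altogether,
\[
\int_I\|D^iv\|_*^2\le C\big(\|w\|_{V(I)}^2+X_j\big).
\]
Apply Proposition \ref{prop:Hardy} to both solutions and to each component of $v$. This yields
\[
X_1+X_2\le C\varepsilon\big(\|w\|_{V(I)}^2+X_1+X_2\big).
\]
For small $\varepsilon$ we absorb $X_1+X_2$. Letting $\delta\to0$ and using Fatou's lemma, we obtain
\begin{equation}\label{eq:key}
\int_I\int|\cT w|^2\,\Gamma\theta^1\le C\varepsilon\|w\|_{V(I)}^2 .
\end{equation}

\textbf{Step 2: The energy estimate.} By \eqref{eq:key} and \eqref{eq:prod}, $G=-\dive(\theta^1\cT w)$ belongs to $L^2(I;H^{-1/2})$. By uniform continuity, we can choose $\rho>0$, depending on $\varepsilon$ and the data, so that $\vartheta=\theta^1-(\theta^1)_\rho$ satisfies $|\vartheta|\le\varepsilon$. Both $|\nabla(\theta^1)_\rho|$ and $\Gamma(\theta^1)_\rho$ are bounded by a constant $C_\rho$. Since $\dive\cT w=0$, \eqref{eq:prod} gives
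\begin{gather*}
|\langle G,w\rangle|\le C_\rho\|w\|_2^2+c[\vartheta\,\cT w][w],\\
[\vartheta\,\cT w]^2\le4\int|\cT w|^2\,\Gamma\theta^1+C_\rho\|w\|_2^2+C\varepsilon^2[w]^2 .
\end{gather*}
Together with \eqref{eq:key}, this shows that
\[
\int_I|\langle G,w\rangle|\le\big(C\varepsilon^{1/2}+C_\rho|I|^{1/2}\big)\|w\|_{V(I)}^2 .
\]
As $w$ is continuous, it is a weak solution of \eqref{eq:w} on $I$ with datum $w(t_0)$. Lemma \ref{lem:energy}, applied with $(i,j)=(2,1)$, gives
\[
\|w\|_{V(I)}^2\le C\|w(t_0)\|_2^2+\big(C\varepsilon^{1/2}+C_\rho|I|^{1/2}\big)\|w\|_{V(I)}^2 .
\]
We fix first $\varepsilon$, then $\rho$, and then $|I|$, so that the last bracket is at most $1/2$. Thus $\|w\|_{V(I)}\le C\|w(t_0)\|_2$. By continuity and Fatou's lemma, $\|w(t_1)\|_2\le\|w\|_{V(I)}$. The length of $I$ depends only on the data, so finitely many such steps cover $[0,T]$ and prove \eqref{eq:stab}.
\end{proof}

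\end{document}
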